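\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Paving Projections with Two and Three Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 42C15, 15A42}

\begin{abstract}
We prove that projections with diagonal $1/2$ can be uniformly paved with three blocks, which is the least possible number, and that self-adjoint contractions with zero diagonal can be $\epsilon$-paved with $\lceil 8/\epsilon^2\rceil$ blocks. We disprove the conjecture that two blocks suffice for projections with diagonal bounded below $1/2$, and we show that it does hold for Laurent operators.
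\end{abstract}

\maketitle

\section{Introduction}

J.~Anderson \cite{A} reformulated the Kadison-Singer problem \cite{KS} as a question about paving matrices. Casazza, Edidin, Kalra and Paulsen \cite{CEKP} reduced this question to projections with constant diagonal $1/2$. By their main theorem, if these projections can be paved with $r$ blocks, then self-adjoint matrices with zero diagonal can be paved with $r^2$ blocks. They also showed that $r=2$ is impossible. Marcus, Spielman and Srivastava \cite{MSS} solved the problem with $r=12$, and Leake and Ravichandran \cite{LR} reached $r=4$, and hence $16$ blocks for self-adjoint matrices. Algorithmic proofs have since been found \cite{EJ}, \cite{JSS}, but to our knowledge these numbers have not been lowered. Bownik \cite[Section 2]{B} asked whether $r=3$ works, and how large the diagonal of a projection may be if two blocks are to suffice.

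In this paper we show that $r=3$ works. We also lower $16$ to $8$, and find the number of sets in the Feichtinger conjecture up to a factor tending to $1$. The natural common strengthening would be that $r$ blocks suffice whenever the diagonal is bounded below $1-1/r$. We prove that this is false for $r=2$, where the true threshold lies between $1/3$ and $0.494$, and that it is true for every $r$ for Laurent operators. We do not determine the least number of blocks for self-adjoint matrices, which remains between $3$ and $8$.

\section{Three Blocks Suffice for Projections}

For a set $S$ of indices, $Q_S$ is the corresponding diagonal projection and $A[S]$ is the corresponding principal submatrix of $A$.

\begin{defn}
An {\em $(r,\epsilon)$-paving} of $T$ is a partition $S_1,\dots,S_r$ of the index set with $\|Q_{S_k}TQ_{S_k}\|\le\epsilon$ for all $k$. A class of operators is {\em $(r,\epsilon)$-pavable} if all its members have such a paving, and {\em $r$-pavable} if this holds for some $\epsilon<1$.
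\end{defn}

We use the following classes of finite complex matrices:
\begin{itemize}
\item $\cl S$, the self-adjoint contractions with zero diagonal,
\item $\cl P_{1/2}$, the projections whose diagonal entries all equal $1/2$,
\item $\cl T_\alpha$, the matrices $0\le T\le I$ whose diagonal entries are at most $\alpha$.
\end{itemize}
By compactness, an operator on $\ell^2$ has an $(r,\epsilon)$-paving if all its finite principal submatrices do. So our upper bounds hold in infinite dimensions as well. For $0\le\alpha<\kappa<1$ put
$$\Lambda(\alpha,\kappa)=\big(\sqrt{\alpha\kappa}+\sqrt{(1-\alpha)(1-\kappa)}\big)^2<1 .$$

Given $r\ge2$ self-adjoint $n\times n$ matrices, their {\em mixed determinantal polynomial} is
$$\chi[A_1,\dots,A_r](x)=\sum_{S_1,\dots,S_r}\ \prod_{k=1}^r\det(xI-A_k[S_k]),$$
where the sum runs over ordered partitions of $\{1,\dots,n\}$, with empty parts allowed. Its roots are real, and we call the largest one $\rho[A_1,\dots,A_r]$. The method of interlacing families gives the following; see \cite[Section 2]{LR} and \cite[Sections 3 and 5]{RS}.

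\begin{thm}[Leake-Ravichandran, Ravichandran-Srivastava]\label{IF}
Let $A=A^*$.
\begin{enumerate}
\item There is a partition $S_1,\dots,S_r$ such that the eigenvalues of every $A[S_k]$ are at most $\rho[A,\dots,A]$ ($r$ entries).
\item If $A$ has zero diagonal, there is a partition $S_1,\dots,S_r$ such that $\|A[S_k]\|\le2\rho[A,-A,\dots,A,-A]$ ($2r$ entries) for every $k$.
\end{enumerate}
\end{thm}

We bound $\rho$ by the barrier method of \cite{MSS}, in the form for repeated derivatives used in \cite{LR}. That method follows the first logarithmic derivative of a polynomial in each variable. The new step is to follow the second as well, and to show that it can deteriorate only when the first improves.

A real polynomial is {\em stable} if it has no zero with all variables in the open upper half plane. Differentiation, real translation, positive scaling, identification of variables and real specialization all give stable polynomials or $0$. If $H=H^*$ and $B_i\ge0$, then $\det(H+\sum z_iB_i)$ is stable or $0$. Conversely, by the Helton-Vinnikov theorem in the form \cite[Corollary 6.7]{BB}, a stable $f(z,w)$ of degree $d$ equals $\pm\det(H+zB_1+wB_2)$ for some $d\times d$ matrices of this kind. Here $B_1+B_2>0$, as the degree is $d$. If $f>0$ on $[0,\infty)^2$, then $H+t(B_1+B_2)$ is invertible for all $t\ge0$, so $H>0$ and
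\begin{equation}\label{HV}
f(z,w)=f(0,0)\det(I+zX+wY)\quad\text{for some }X,Y\ge0 .
\end{equation}

Call $p(z_1,\dots,z_n)$ {\em admissible} if it is stable, is positive on $[0,\infty)^n$, and contains the monomial $\prod z_i^{d_i}$, where $d_i$ is its degree in $z_i$.

\begin{lemma}\label{mono}
Let $p$ be admissible with $d_j=r$. For $a\in[0,\infty)^n$ with $a_j=0$,
$$p(a+we_j)=p(a)\prod_{k=1}^r(1+h_k(a)w),$$
where $0<h_1(a)\le\dots\le h_r(a)$ and $h_k(a)\le h_k(0)$ for all $k$.
\end{lemma}
\begin{proof}
Apply \eqref{HV} to $p(za+we_j)$. Then $p(we_j)/p(0)=\det(I+wY)$ and $p(a+we_j)/p(a)=\det(I+wY')$, where $Y'=Y^{1/2}(I+X)^{-1}Y^{1/2}$. We have $0\le Y'\le Y$, and the two matrices have equal rank. Hence the degree in $w$ does not depend on $a$, and so it is $r$. The $h_k(a)$ and $h_k(0)$ are the non-zero eigenvalues of $Y'$ and $Y$.
\end{proof}

We write $h^j(p)=(h_1(0),\dots,h_r(0))$. For $h\in(0,\infty)^r$ put $s(h)=\sum h_k$ and $q(h)=\sum h_k^2$. We call $h$ {\em good} if $\sum_{l\ne k}1/h_l\ge r$ for every $k$. In that case
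$$N=\sum_l\frac1{h_l}-r>0\qquad\text{and}\qquad \theta_k=\frac1{h_kN}\in(0,1].$$
Finally, put $D_ip(z)=(\partial_i^{r-1}p)(z-e_i)$.

\begin{lemma}\label{step}
Let $p$ be admissible with $d_i=r$, and suppose that $h=h^i(p)$ is good. Then $D_ip$ is admissible, and its degrees in the other variables are those of $p$. If $j\ne i$ and $d_j=r$, there are $x_1,\dots,x_r\ge0$ such that
\begin{align*}
s(h^j(D_ip))&=s(h^j(p))-\sum(1-\theta_k)x_k,\\
q(h^j(D_ip))&\le q(h^j(p))+\Big(\sum\theta_kx_k\Big)^2-\sum x_k^2 .
\end{align*}
\end{lemma}
\begin{proof}
The statements about stability and degrees are clear. For $a\ge0$ with $a_i=0$ and for $z\ge0$, Lemma \ref{mono} gives
$$D_ip(a+ze_i)=(r-1)!\,p(a)\Big(\prod h_k(a)\Big)\Big(rz-r+\sum\frac1{h_k(a)}\Big)>0 .$$

Now apply \eqref{HV} to $f(z,w)=p(ze_i+we_j)/p(0)$. We have $X=\sum h_ku_ku_k^*$ with $u_1,\dots,u_r$ orthonormal. Put $a_k=Y^{1/2}u_k$, $x_k=\|a_k\|^2$ and $Y_0=Y-\sum a_ka_k^*$, so that $Y_0\ge0$. Then
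$$f(z,w)=\prod_k(1+h_kz)\,\det\Big(I+wY_0+w\sum_k\frac{a_ka_k^*}{1+h_kz}\Big).$$
A determinant is affine in the coefficient of a rank one term, so
$$f(z,w)=\sum_{K\subseteq\{1,\dots,r\}}E_K(w)\prod_{k\notin K}(1+h_kz),$$
where $E_\emptyset=\det(I+wY_0)$ and $E_{\{k\}}=w\,a_k^*\adj(I+wY_0)a_k$. The operator $\partial_z^{r-1}$ removes the terms with $|K|\ge2$. Evaluating at $z=-1$ and normalizing, we get
$$\frac{D_ip(we_j)}{D_ip(0)}=\det(I+wY_0)\Big(1+w\sum\theta_k\,a_k^*(I+wY_0)^{-1}a_k\Big).$$
Expanding the logarithm to second order in $w$ gives
\begin{align*}
s(h^j(D_ip))&=\Tr Y_0+\sum\theta_kx_k,\\
q(h^j(D_ip))&=\Tr Y_0^2+2\sum\theta_k\,a_k^*Y_0a_k+\Big(\sum\theta_kx_k\Big)^2.
\end{align*}
On the other hand, $s(h^j(p))=\Tr Y=\Tr Y_0+\sum x_k$ and
$$q(h^j(p))=\Tr Y^2\ge\Tr Y_0^2+2\sum a_k^*Y_0a_k+\sum x_k^2 .$$
Since $\theta_k\le1$ and $Y_0\ge0$, the result follows.
\end{proof}

Let $A_1,\dots,A_r$ be self-adjoint, let $b$ exceed all their eigenvalues, and let $\tau>0$. With $Z$ the diagonal matrix of the variables, put
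$$p_0=\prod_{k=1}^r\det(bI-A_k+\tau Z),\qquad p_i=D_ip_{i-1}\quad(1\le i\le n).$$
Then $p_0$ is admissible, and the entries of $h^j(p_0)$ are the numbers $\tau\,((bI-A_k)^{-1})_{jj}$.

\begin{lemma}\label{root}
If $h^i(p_{i-1})$ is good for $i=1,\dots,n$, then $\rho[A_1,\dots,A_r]<b-\tau$.
\end{lemma}
\begin{proof}
By Lemma \ref{step}, $p_n$ is admissible. Each factor of $p_0$ is affine in $z_i$, and $\partial_i$ deletes its $i$-th row and column and multiplies it by $\tau$. By the Leibniz rule, $p_n(y,\dots,y)$ is a positive multiple of $\chi[A_1,\dots,A_r](b-\tau+\tau y)$. It is positive for $y\ge0$.
\end{proof}

Let $\sigma_k$ denote the elementary symmetric functions, and let $1/h$ be the vector with entries $1/h_k$.

\begin{lemma}\label{CS}
Let $C>0$ and $m=r-1+1/C$. Suppose that $h$ is good and
\begin{equation}\label{Q}
\sigma_2(1/h)-r\sigma_1(1/h)+\frac{r^2}{2}\Big(1+\frac1m\Big)\ge0 .
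\end{equation}
Then $(\sum\theta_kx_k)^2\le\sum x_k^2+C(\sum(1-\theta_k)x_k)^2$ for all real $x_1,\dots,x_r$.
\end{lemma}
\begin{proof}
Put $\nu=(\sum\theta_k-1)/m=r/(Nm)$. Since $\sum\theta_k\le r$, we have $\nu<1$. Multiplying by $N^2$ shows that \eqref{Q} is equivalent to $\sum\theta_k^2-1\le m\nu^2$, and this is the same as
$$\sum(\theta_k-\nu)^2+\nu^2/C\le(1-\nu)^2 .$$
Now apply the Cauchy-Schwarz inequality to the right side of the identity
$$(1-\nu)\sum\theta_kx_k=\sum(\theta_k-\nu)x_k+\frac{\nu}{\sqrt C}\cdot\sqrt C\sum(1-\theta_k)x_k .\qedhere$$
\end{proof}

\begin{thm}\label{Main}
Let $\kappa_2=1/3$ and $\kappa_3=0.51$. If $r\in\{2,3\}$ and $0<\alpha<\kappa_r$, then $\cl T_\alpha$ is $(r,\Lambda(\alpha,\kappa_r))$-pavable. In particular, $\cl P_{1/2}$ is $(3,\,0.9999)$-pavable.
\end{thm}
\begin{proof}
Put $\kappa=\kappa_r$ and $C=r-1$, and let
$$\Omega=\{h\in(0,\infty)^r:\ s(h)\le r\kappa,\ \ q(h)\le r\kappa^2+C(r\kappa-s(h))^2\}.$$
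We first show that every $h\in\Omega$ is good and satisfies \eqref{Q}. Write $s=s(h)$ and $q=q(h)$.

Let $r=2$. The bound on $q$ reads $1-2s+3h_1h_2\ge0$, which is \eqref{Q} multiplied by $h_1h_2$. It can also be written as $(1/h_1-2)(1/h_2-2)\ge1$. One of the two factors is positive because $s\le2/3$. Hence both are, and $h$ is good.

Let $r=3$, so that $s\le1.53$ and $q\le0.7803+2(1.53-s)^2$. If $1/h_k+1/h_l<3$ for some $k\ne l$, then $h_k+h_l>4/3$. This gives $s>4/3$ and $q>8/9$, whereas $s>4/3$ forces $q<0.861$. So $h$ is good. After multiplication by $\sigma_3(h)$, \eqref{Q} becomes
$$\Phi=s-3\sigma_2(h)+6.3\,\sigma_3(h)\ge0 .$$
We have $2\sigma_2(h)=s^2-q$, and Schur's inequality gives $9\sigma_3(h)\ge s(s^2-2q)$. Therefore
$$\Phi\ge s(1-1.5s+0.7s^2)-(1.4s-1.5)q .$$
The quadratic factor has no real root, so $\Phi>0$ if $s\le15/14$. Otherwise $s=1.4+x$ with $-0.33\le x\le0.13$, and the bound on $q$ gives
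$$\Phi\ge(0.006314+0.01546x)+x^2(1.248-2.1x)>0 .$$

Now let $T\in\cl T_\alpha$ and $b>1$, and take $A_1=\dots=A_r=T$. By convexity of $x\mapsto1/(b-x)$ on $[0,1]$,
\begin{equation}\label{res}
((bI-T)^{-1})_{jj}\le g:=\frac{\alpha}{b-1}+\frac{1-\alpha}{b}.
\end{equation}
With $\tau=\kappa/g$, every $h^j(p_0)$ lies in $\Omega$. Suppose that $p_{i-1}$ is admissible and $h^j(p_{i-1})\in\Omega$ for all $j\ge i$. Fix $j>i$. By Lemmas \ref{step} and \ref{CS}, in passing from $h^j(p_{i-1})$ to $h^j(p_i)$ the quantity $s$ decreases by some $\Delta\ge0$, and $q$ increases by at most $C\Delta^2$. Since $(r\kappa-s)^2+\Delta^2\le(r\kappa-s+\Delta)^2$, we get $h^j(p_i)\in\Omega$. By induction and Lemma \ref{root}, $\rho[T,\dots,T]<b-\kappa/g$.

In terms of $u=b-1+\alpha$,
$$b-\kappa/g=(1-\kappa)u+\frac{\kappa\alpha(1-\alpha)}{u}+\alpha\kappa+(1-\alpha)(1-\kappa).$$
The choice $u^2=\kappa\alpha(1-\alpha)/(1-\kappa)$ has $u>\alpha$, so $b>1$, and it gives the value $\Lambda(\alpha,\kappa)$. Theorem \ref{IF}(1) now supplies the paving. Finally, $\Lambda(1/2,0.51)=1/2+\sqrt{0.2499}<0.9999$.
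\end{proof}

Combining this with the failure of $2$-paving proved in \cite{CEKP} answers the first of Bownik's questions.

\begin{cor}
The class $\cl P_{1/2}$ is $r$-pavable if and only if $r\ge3$.
\end{cor}

Recall that vectors $\{f_i\}$ with Gram matrix $\Gamma$ form a {\em Bessel sequence} with bound $B$ if $\Gamma\le BI$. They form a {\em Riesz sequence} with lower bound $c>0$ if, in addition, $\Gamma\ge cI$. Paving $I-\Gamma$ gives the following.

\begin{cor}
Every Bessel sequence with bound $1$ and $\|f_i\|^2\ge1/2$ for all $i$ is a union of three Riesz sequences with lower bound $10^{-4}$.
\end{cor}

\section{Some Further Paving Estimates}

For larger $r$ a simpler argument is effective. The worst case for goodness occurs when one entry of $h$ is very small, and the diagonal of the matrices limits how small it can be. A bound of this kind, coming from positivity instead of the diagonal, is used in \cite{LR}.

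\begin{lemma}\label{first}
Let $A_1,\dots,A_r$ and $b,\tau$ be as in Lemma \ref{root}. Suppose that $(A_k)_{jj}\ge d$ and $((bI-A_k)^{-1})_{jj}\le g$ for all $j,k$, and that
$$\tau\Big(rg-\frac1{b-d}\Big)\le\frac{(r-1)^2}{r}.$$
Then $\rho[A_1,\dots,A_r]<b-\tau$.
\end{lemma}
\begin{proof}
Suppose that $h^i(p_{i-1})$ is good for all $i<j$, and let $h=h^j(p_{j-1})$. By Lemma \ref{step}, $s(h)\le\tau rg$. In $p_{j-1}$, the coefficient of the top monomial in the variables other than $z_j$ is a non-zero multiple of $\prod_k(b-(A_k)_{jj}+\tau z_j)$. Indeed, this holds for $p_0$ and is preserved by each $D_i$ with $i\ne j$. Apply Lemma \ref{mono} with $a_l=t$ for all $l\ne j$, and let $t\to\infty$. We find that every entry of $h$ is at least $\tau/(b-d)$.

Hence $\sum_{l\ne k}h_l\le(r-1)^2/r$ for every $k$, and $h$ is good by the Cauchy-Schwarz inequality. Now use induction and Lemma \ref{root}.
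\end{proof}

Ravichandran and Srivastava \cite{RS} showed that $\cl S$ can be $\epsilon$-paved with $36/\epsilon^2$ blocks, and by \cite{CEKP} at least $1/\epsilon^2$ are needed.

\begin{thm}\label{two}
For $r\ge2$ put $\epsilon_r=\frac1{\sqrt r}\big(2-\frac1{r^2-r+1}\big)$. Then $\cl P_{1/2}$ is $(r,\frac{1+\epsilon_r}2)$-pavable and $\cl S$ is $(r,2\epsilon_{2r})$-pavable. In particular, $\cl S$ is $(r,\sqrt{8/r})$-pavable and $(8,\frac{481}{482})$-pavable.
\end{thm}
\begin{proof}
Let $A_1,\dots,A_r\in\cl S$. For $|x|\le1<b$ we have $1/(b-x)\le(b+x)/(b^2-1)$. So Lemma \ref{first} applies with
$$b=\sqrt r,\qquad d=0,\qquad g=\frac{\sqrt r}{r-1},\qquad\tau=\frac{(r-1)^3}{\sqrt r\,(r^2-r+1)} .$$
It gives $\rho[A_1,\dots,A_r]<b-\tau=\epsilon_r$. Now apply Theorem \ref{IF}(1) to $2P-I$ for $P\in\cl P_{1/2}$, and Theorem \ref{IF}(2) to $A\in\cl S$.
\end{proof}

The Feichtinger conjecture, a theorem since \cite{MSS}, splits a unit norm Bessel sequence with bound $B$ into finitely many Riesz sequences. It was shown in \cite{BCMS} that $O(B)$ sets suffice, and \cite{LR} yields about $2B$. For integer $B$, repeating one vector $B$ times shows that $B$ sets can be necessary. The next bound is therefore asymptotically optimal.

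\begin{thm}
If $r\ge(1+\sqrt B)^2$, then every unit norm Bessel sequence with bound $B$ is a union of $r$ Riesz sequences with lower bound $\frac{\sqrt r-1}{r(r-2)}$.
\end{thm}
\begin{proof}
We may assume that the sequence is finite. Note that $B\ge1$, so $r\ge4$. Let $\Gamma$ be the Gram matrix and let $t=1/(\sqrt r-1)$. Then $t^2B\le1$, so $T=I-t^2\Gamma$ satisfies $0\le T\le I$, and its diagonal is $d=1-t^2$. Take $b=1+t$, and take $g$ from \eqref{res} with $\alpha=d$. Since $rt^2=(1+t)^2$,
$$rg-\frac1{b-d}=\frac1t\Big(r-(1+t)-\frac1{1+t}\Big)\le\frac{r-2}{t}.$$
Lemma \ref{first} with $\tau=t(r-1)^2/(r(r-2))$ gives $\rho[T,\dots,T]<1-t/(r(r-2))$. Theorem \ref{IF}(1) completes the proof.
\end{proof}

\section{Counterexamples to the Two-Paving Conjecture}

Let $\alpha_2$ be the supremum of the $\alpha$ for which the projections in $\cl T_\alpha$ are $2$-pavable. Then $\alpha_2\ge1/4$ by \cite{BCMS}, and $\alpha_2\le1/2$ by \cite{CEKP}; see also \cite{CFMT}. The conjecture that $\alpha_2=1/2$ is stated in the introduction of \cite{LR}. Theorem \ref{Main} gives $\alpha_2\ge1/3$. In this section we show that $\alpha_2\le0.494$.

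We build the range of the projection recursively. A {\em cell} on a finite set $J$ is a pair $G=(u,F)$, where $F$ is a subspace of $\bb C^J$ and $u$ is a unit vector orthogonal to $F$. Let $P_F$ be the projection onto $F$. For $0\le t\le1$ and $S\subseteq J$ put
$$\ell_G(t)=\max_i\big(t|u_i|^2+(P_F)_{ii}\big),\qquad \delta_G(S)=\min_{f\in F}\|Q_{J\setminus S}(u+f)\|^2 .$$
Call $S$ {\em proper} if no non-zero vector of $F$ is supported in $S$ or in $J\setminus S$. Let $\Pi(G)$ be the maximum of $\delta_G(S)\delta_G(J\setminus S)$ over proper sets, or $0$ if there are none. Our aim is to make $\Pi(G)$ small while keeping $\ell_G(1)\le0.494$. The {\em point} is the cell $(1,\{0\})$ on a one-element set. It has $\ell(t)=t$, and $\delta(S)=0$ when $S$ contains the element.

Cells can be substituted into an isometry $W:\bb C\oplus\bb C^k\to\bb C^m$, whose columns we number $0,\dots,k$. Let $G_c=(u_c,F_c)$, $1\le c\le m$, be cells on disjoint sets $J_c$, and put $Vx=\sum x_cu_c$ for $x\in\bb C^m$. Define a cell $G$ on $\bigcup J_c$ by
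$$u=VW(1,0),\qquad F=VW(0\oplus\bb C^k)\oplus F_1\oplus\dots\oplus F_m .$$
The sum is orthogonal, and so
\begin{align}
\ell_G(t)&=\max_c\ell_{G_c}(t_c),\quad\text{where } t_c=t|W_{c0}|^2+\sum_{a\ge1}|W_{ca}|^2\le1,\label{load}\\
\delta_G(S)&=\min_{y\in\bb C^k}\sum_c|W(1,y)_c|^2\,\delta_{G_c}(S\cap J_c).\label{err}
\end{align}
If $S$ is proper for $G$, then $S\cap J_c$ is proper for $G_c$.

We need two substitutions. The first moves $t$ towards $1/2$ without increasing $\Pi$. The second decreases $\Pi$, and can be afforded once $t$ is close to $1/2$. Let $\omega=e^{2\pi i/3}$.

\begin{lemma}\label{amp}
For every cell $G$ there is a cell $G'$ with $\ell_{G'}(t)=\ell_G(\frac{1+t}3)$ and $\Pi(G')\le\Pi(G)$.
\end{lemma}
\begin{proof}
Substitute three copies of $G$ into $W(v,y)_c=(v+\omega^cy)/\sqrt3$, $c=1,2,3$. The formula for $\ell_{G'}$ is \eqref{load}. For $a\in(0,\infty)^3$,
$$\mu(a):=\min_y\frac13\sum_c|1+\omega^cy|^2a_c=\frac{(\sum a_c)^2-|\sum\omega^ca_c|^2}{3\sum a_c}=\frac{\sigma_2(a)}{\sigma_1(a)},$$
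and hence $\mu(a)\mu(1/a)=1$. Let $S$ be proper and let $\Pi'>\Pi(G)$. We can choose $a_c>0$ with $\delta_G(S\cap J_c)\le a_c$ and $\delta_G(J_c\setminus S)\le\Pi'/a_c$. By \eqref{err}, the values of $\delta_{G'}$ at $S$ and at its complement are at most $\mu(a)$ and $\Pi'\mu(1/a)$. Their product is at most $\Pi'$.
\end{proof}

\begin{lemma}\label{wire}
For every cell $G$ there is a cell $G''$ with $\Pi(G'')\le(99/104)^2\,\Pi(G)$ and $\ell_{G''}(t)\le\max\{0.494,\ell_G(1)\}$ for $t\le1/2+10^{-4}$.
\end{lemma}
\begin{proof}
For $(v,w,y)\in\bb C^3$ put
$$v'=\frac{3v}{\sqrt{10}},\qquad\zeta=-\frac v{\sqrt{10}},\qquad \xi=\frac{24w+7v'}{25},$$
and define $W(v,w,y)=(x_1,\dots,x_5)$ by
$$x_c=\frac{\frac{13}{20}\xi+\omega^cy+\omega^{2c}\zeta}{\sqrt3}\ \ (c=1,2,3),\qquad x_4=\frac{7w-24v'}{25},\qquad x_5=\frac{\sqrt{231}}{20}\,\xi .$$
Then $\|x\|^2=|\xi|^2+|x_4|^2+|y|^2+|\zeta|^2=|v|^2+|w|^2+|y|^2$, so $W$ is an isometry. Substitute points in positions $1,\dots,4$ and $G$ in position $5$. At $t=1/2$ the numbers in \eqref{load} are
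\begin{align*}
t_c&=\tfrac13\big(1+0.624^2+\tfrac1{20}|0.546-\omega^{2c}|^2\big)<0.4939\qquad(c=1,2,3),\\
t_4&=0.28^2+0.45\cdot0.96^2=0.49312 .
\end{align*}
They increase with $t$ at rate at most $1$, and $t_5\le1$. This proves the bound on $\ell_{G''}$.

Let $S$ be proper, with complement $S'$. The vector $VW(0,0,1)$ lies in $F$ and is supported in $\{1,2,3\}$, so both $S$ and $S'$ meet this set. By symmetry we may assume that $S\cap\{1,2,3\}=\{c\}$. We use \eqref{err}, with $v=1$.

If $4\in S'$, choose $w$ so that $\xi=0$, and then $y$ so that $x_c=0$. This gives $\delta_{G''}(S')=0$.

Now let $4\in S$. Choose $w$ so that $x_4=0$, and then $y$ so that $x_c=0$. Then $\xi=25v'/7$, and
$$\delta_{G''}(S')\le\frac{231}{400}\Big(\frac{75}{7\sqrt{10}}\Big)^2\delta_G(S'\cap J_5).$$
Next choose $w$ and $y$ so that $\frac{13}{20}\xi=\omega^{2c}\zeta$ and $y=\omega^c\zeta$. Then $x_d=0$ for both $d\in\{1,2,3\}\setminus\{c\}$, and
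$$\delta_{G''}(S)\le\frac{231}{400}\Big(\frac{20}{13\sqrt{10}}\Big)^2\delta_G(S\cap J_5).$$
Since $\frac{231}{400}\cdot\frac{75\cdot20}{7\cdot13\cdot10}=\frac{99}{104}$, the proof is complete.
\end{proof}

\begin{thm}\label{counter}
For every $n$ there is a projection $P_n\in\cl T_{0.494}$ such that every partition of its index set into two parts has a part $S$ with
$$\|Q_SP_nQ_S\|\ge1-(99/104)^n .$$
Consequently, $1/3\le\alpha_2\le0.494$.
\end{thm}
\begin{proof}
Let $G_0$ be the cell with $u=(1,1,1)/\sqrt3$ and $F=\{0\}$, so that $\ell_{G_0}(1)=1/3$ and $\Pi(G_0)\le1$. Obtain $G_{n+1}$ from $G_n$ by applying Lemma \ref{wire} once and then Lemma \ref{amp} eight times. Eight iterations of $t\mapsto(1+t)/3$ carry $1$ to $(1+3^{-8})/2<1/2+10^{-4}$. By induction, $\ell_{G_n}(1)\le0.494$ and $\Pi(G_n)\le(99/104)^{2n}$.

Write $G_n=(u,F)$, and let $P_n$ be the projection onto $\bb Cu\oplus F$. Its largest diagonal entry is $\ell_{G_n}(1)$. Consider a partition into two parts. If the parts are not proper, one of them supports a non-zero vector in the range of $P_n$, and the corresponding block has norm $1$. Otherwise one part $S$ has $\delta_{G_n}(S)\le(99/104)^n$. So some $x=u+f$ in the range of $P_n$ has $\|x\|\ge1$ and $\|x-Q_Sx\|^2\le(99/104)^n$. Hence
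$$\|Q_SP_nQ_S\|=\|Q_SP_n\|^2\ge\frac{\|Q_Sx\|^2}{\|x\|^2}\ge1-(99/104)^n .\qedhere$$
\end{proof}

Weaver's statement $KS_2$ \cite{W} with constant $\eta$ asks for a $\theta>0$ such that any vectors $w_i\in\bb C^d$ with $\|w_i\|\le1$ and $\sum w_iw_i^*=\eta I$ can be split into two sets, each with $\|\sum w_iw_i^*\|\le\eta-\theta$. The results quoted above show that it holds for $\eta>4$ and fails for $\eta=2$. Theorem \ref{Main}, together with the vectors $\sqrt\eta P_ne_i$, gives the following.

\begin{cor}
The statement $KS_2$ holds for every $\eta>3$ and fails for $2\le\eta\le2.024$.
\end{cor}

\section{The Family of Laurent Operators}

For $f\in L^\infty[0,1]$, the {\em Laurent operator} $L_f$ on $\ell^2(\bb Z)$ has matrix $(\hat f(j-k))$. Laurent projections were proposed in \cite{CEKP} as likely counterexamples to paving. We show that they attain the threshold $1-1/r$, which general projections miss when $r=2$. For $\alpha=1/2$ the constant below is $1/2+\sqrt{r-1}/r$, corresponding to the bound $2\sqrt{r-1}/r$ that Popa and Vaes \cite{PV} obtained from free independence.

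\begin{thm}\label{Laurent}
Let $r\ge2$, $0\le f\le1$ and $\alpha=\int_0^1f<1-1/r$. Then $L_f$ has an $(r,\Lambda(\alpha,1-1/r))$-paving.
\end{thm}
\begin{proof}
Put $\kappa=1-1/r$. We first treat an $n\times n$ circulant projection $P$ with diagonal $\alpha\in(0,\kappa)$. Let $\chi=\chi[P,\dots,P]$ and $\rho=\rho[P,\dots,P]$. The roots of $\chi$ have mean $\alpha$, and every term of $\chi(x)$ is positive for $x>1$. So $0<\rho\le1$. For $x>\rho$ put $M=xI-P$ and
$$R=\frac1{\chi(x)}\sum_{S_1,\dots,S_r}\adj(M[S_1])\prod_{k\ge2}\det M[S_k],$$
where the adjugate is padded with zeros. The matrix $R$ is self-adjoint and circulant, and its diagonal entries equal $g=\chi'(x)/(rn\chi(x))>0$. The partitions with $i\in S_1$ contribute $\chi(x)/r$ to $\chi(x)$, so $(RM)_{ii}=1/r$.

Fix $i$, let $v=Me_i-e_i/(rg)$, and consider
$$\phi(z,w)=\frac1{\chi(x)}\sum_{S_1,\dots,S_r}\det\big((M+ze_ie_i^*+wvv^*)[S_1]\big)\prod_{k\ge2}\det M[S_k].$$
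This polynomial is stable, because it is a multiple of the value at $Z=0$ of
$$\prod_l\partial_l^{r-1}\big[\det(Z+M+ze_ie_i^*+wvv^*)\det(Z+M)^{r-1}\big].$$
We have $\phi=1+gz+(v^*Rv)w+\gamma zw$, where $v^*Rv=(MRM)_{ii}-1/(r^2g)$. The coefficient of $zw$ in the first determinant is $0$ if $i\notin S_1$. If $i\in S_1$, it does not involve $v_i$, and expansion along row and column $i$ shows that it equals $M_{ii}\det M[S_1\setminus\{i\}]-\det M[S_1]$. Hence $\gamma=M_{ii}g-1/r$. Stability gives the Rayleigh inequality $\gamma\le g\,v^*Rv$ (see \cite{Br}), that is,
$$(MRM)_{ii}\ge x-\alpha-\frac{\kappa(1-\kappa)}{g}.$$
Average over $i$, and use $M^2=(2x-1)M+x(1-x)I$. This yields
\begin{equation}\label{ric}
x(1-x)g+\frac{\kappa(1-\kappa)}g\ \ge\ \kappa x+(1-\kappa)(1-x)-\alpha\qquad(x>\rho).
\end{equation}

Note that $g\to\infty$ as $x\downarrow\rho$. If $\rho=1$, letting $x\downarrow1$ in \eqref{ric} gives $0\ge\kappa-\alpha$, which is false. So $\rho<1$, and by continuity there is an $x\in(\rho,1)$ with $x(1-x)g^2=\kappa(1-\kappa)$. At this point \eqref{ric} reads
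$$\big(\sqrt{\kappa x}-\sqrt{(1-\kappa)(1-x)}\big)^2\le\alpha .$$
Equivalently, $|\arcsin\sqrt x-\arccos\sqrt\kappa|\le\arcsin\sqrt\alpha$. As $\alpha<\kappa$, this gives $\rho<x\le\Lambda(\alpha,\kappa)$. By Theorem \ref{IF}(1), $P$ has the required paving.

For general $f$, choose $E_n\subseteq\{0,\dots,n-1\}$ with $|E_n\cap[0,a)|=\lfloor n\int_0^{a/n}f\rfloor$ for $a=0,\dots,n$. The circulant projections with entries $\frac1n\sum_{a\in E_n}e^{-2\pi ia(j-k)/n}$ have diagonal at most $\alpha$, and their entries converge to $\hat f(j-k)$. Since $\Lambda(\cdot,\kappa)$ is increasing on $[0,\kappa)$, they all have $(r,\Lambda(\alpha,\kappa))$-pavings. A finite set of indices has only finitely many partitions, so every finite principal submatrix of $L_f$ has such a paving, and hence so does $L_f$.
\end{proof}

For $E\subseteq[0,1]$ of measure $m(E)$, it was known that $\bb Z$ splits into $O(1/m(E))$ sets whose exponentials are Riesz sequences in $L^2(E)$ \cite{BCMS}, \cite{BL}. Single Riesz sequences of nearly critical density are constructed in great generality in \cite{BV}. Taking $f$ to be the indicator function of $[0,1]\setminus E$ in Theorem \ref{Laurent} gives the sharp form of the partition result.

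\begin{cor}
If $r\ge2$ and $m(E)>1/r$, then $\bb Z$ can be partitioned into $r$ sets $S_k$ such that each $\{e^{2\pi int}\}_{n\in S_k}$ is a Riesz sequence in $L^2(E)$ with lower bound
$$\frac1r\Big(\sqrt{(r-1)m(E)}-\sqrt{1-m(E)}\Big)^2 .$$
\end{cor}

No partition into $r$ Riesz sequences exists when $m(E)<1/r$. Indeed, one of the sets has upper density at least $1/r$, while by Landau's theorem \cite{La} a Riesz sequence has upper density at most $m(E)$.

We have not been able to decide whether all of $\cl P_{1/2}$ is $(r,1/2+\sqrt{r-1}/r)$-pavable. Theorem \ref{two} comes within $O(r^{-3/2})$ of this, but Theorem \ref{counter} shows that the corresponding statement for all diagonals is false. The exact value of $\alpha_2$, and whether $\cl S$ is $3$-pavable, also remain open.

\begin{thebibliography}{99}

\bibitem{A} J. Anderson, {\em Extensions, restrictions, and representations of states on $C^*$-algebras}, Trans. Amer. Math. Soc. 249 (1979), 303--329.

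\bibitem{BB} J. Borcea and P. Br\"and\'en, {\em Multivariate P\'olya-Schur classification problems in the Weyl algebra}, Proc. Lond. Math. Soc. 101 (2010), 73--104.

\bibitem{B} M. Bownik, {\em The Kadison-Singer problem}, arXiv:1702.04578.

\bibitem{BCMS} M. Bownik, P. Casazza, A. Marcus and D. Speegle, {\em Improved bounds in Weaver and Feichtinger conjectures}, J. Reine Angew. Math. 749 (2019), 267--293.

\bibitem{BL} M. Bownik and I. Londner, {\em On syndetic Riesz sequences}, arXiv:1807.02619.

\bibitem{BV} M. Bownik and J. T. van Velthoven, {\em Riesz sequences near the critical density}, arXiv:2609.21589.

\bibitem{Br} P. Br\"and\'en, {\em Polynomials with the half-plane property and matroid theory}, Adv. Math. 216 (2007), 302--320.

\bibitem{CEKP} P. Casazza, D. Edidin, D. Kalra and V. Paulsen, {\em Projections and the Kadison-Singer problem}, arXiv:math/0701450.

\bibitem{CFMT} P. Casazza, M. Fickus, D. Mixon and J. Tremain, {\em Concrete constructions of non-pavable projections}, arXiv:1005.2164.

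\bibitem{EJ} E. Ezeunala and H. Jiang, {\em Kadison-Singer in deterministic polynomial time}, arXiv:2609.17266.

\bibitem{JSS} A. Jadbabaie, A. Saberi and S. Sra, {\em Kadison-Singer partitions and Bilu-Linial graph signings in polynomial time}, arXiv:2609.23855.

\bibitem{KS} R. Kadison and I. Singer, {\em Extensions of pure states}, Amer. J. Math. 81 (1959), 383--400.

\bibitem{La} H. J. Landau, {\em Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

\bibitem{LR} J. Leake and M. Ravichandran, {\em Mixed determinants and the Kadison-Singer problem}, arXiv:1609.04195.

\bibitem{MSS} A. Marcus, D. Spielman and N. Srivastava, {\em Interlacing families II: Mixed characteristic polynomials and the Kadison-Singer problem}, Ann. of Math. 182 (2015), 327--350.

\bibitem{PV} S. Popa and S. Vaes, {\em On the optimal paving over MASAs in von Neumann algebras}, Proc. Steklov Inst. Math. 290 (2015).

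\bibitem{RS} M. Ravichandran and N. Srivastava, {\em Asymptotically optimal multi-paving}, arXiv:1706.03737.

\bibitem{W} N. Weaver, {\em The Kadison-Singer problem in discrepancy theory}, Discrete Math. 278 (2004), 227--239.

\end{thebibliography}

\end{document}
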